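\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\St}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{Asymptotically optimal recognition of almost all totally nonnegative matrix cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Launois and Lenagan proved that the signs of $mp$ minors decide whether a real
$m\times p$ matrix lies in a given totally nonnegative cell. We show that this
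number is too large by a constant factor for almost all cells. When $m$ and $p$
grow with bounded ratio, almost every cell has a test with $d+o(mp)$ minors,
where $d$ is the dimension of the cell, and no test has fewer than $d$. For
almost all cells of $m\times m$ matrices the smallest test has
$(0.4020\ldots+o(1))m^2$ minors. We also construct cells that have tests with
$o(mp)$ minors.
\end{abstract}

\vskip .5cm
\noindent {\em 2020 Mathematics subject classification:} 15B48, 14M15, 05A16

\vskip .5cm
\noindent {\em Key words:} Totally nonnegative cells; positroids; testing
criteria; Hurwitz--Radon matrices

\section{Introduction}

A real $m\times p$ matrix is \emph{totally nonnegative} (tnn) when it has no
negative minor, and \emph{totally positive} when all of its minors are positive;
see \cite{fj} for background. Two tnn matrices belong to the same \emph{cell}
when the same minors vanish at both. The cells are indexed by Cauchon diagrams
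\cite{post,gll}, and the cell $S_C$ of a diagram $C$ has dimension $d(C)$, the
number of white boxes of $C$.

We study how many minors are needed to recognise a cell. A \emph{test} for $S_C$
is a set of minors with the following property: an arbitrary real matrix lies in
$S_C$ if and only if each minor in the set has the same sign (positive or zero)
at that matrix as it has on $S_C$. Write $\mu(C)$ for the least size of a test.

Gasca and Pe\~na \cite{gp} gave a test with $mp$ minors for the totally positive
cell, and Fomin and Zelevinsky \cite{fz1} treated the cells of invertible square
matrices. Launois and Lenagan \cite{ll} proved that $\mu(C)\le mp$ for every
$C$. Their test consists of $d(C)$ inequalities and $mp-d(C)$ equations. Adm and
Garloff \cite{ag} later reduced the arithmetic cost of the underlying algorithm
and derived further determinantal criteria from it. Two other results are close
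to our subject. Talaska \cite{tal} locates the cell of a point already known to
be tnn by inspecting one minor for each box, and finds $d(C)$ minors that give
coordinates on the cell. Fomin and Zelevinsky \cite{fz2} describe a Schubert
cell by a few inequations together with as many equations as its codimension.
We know of no earlier test, for any cell, with fewer than $mp$ minors.

There is a good reason to expect $mp$ to be optimal. One cannot do with fewer
than $d(C)$ inequalities, and over the complex numbers Krull's theorem shows
that a variety of codimension $mp-d(C)$ cannot be cut out, even locally, by
fewer than $mp-d(C)$ equations. Over the real numbers, however, one equation can
do the work of many.

Our main result, Theorem~\ref{thm:main}, is that nearly all of the equations can
usually be saved. If $m,p\to\infty$ with $p/m$ bounded away from $0$ and
$\infty$, then all but a vanishing proportion of the cells satisfy
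\[
d(C)\;\le\;\mu(C)\;\le\; d(C)+o(mp).
\]
This improves the bound $mp$ by a constant factor. For $m=p$, almost all cells
have
\[
\mu(C)=(\theta+o(1))\,m^2,\qquad
\theta:=\frac{2\log 2-1}{2(\log 2)^2}=0.4020\ldots .
\]
The theorem follows from an upper bound valid for every cell
(Theorem~\ref{thm:all}), which also gives explicit cells with $\mu(C)=o(mp)$.
The word ``almost'' cannot be removed: the zero matrix is a cell of dimension
$0$ that needs $mp$ minors. Our general construction only gives a saving for
very large matrices, and we make no claim about running times. A small instance
of the phenomenon occurs already for $5\times4$ matrices
(Example~\ref{ex:small}).

The method starts from the classical Hurwitz--Radon matrices, which are
matrices of linear forms in many variables whose determinant vanishes only at
the origin. We use linear equations to force a submatrix into this shape, so
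that a single further minor makes all the variables vanish. This saves only a
small proportion of the equations. But the linear equations can be grouped into
smaller problems of the original kind, so the saving can be repeated, much as
Strassen repeats one saved multiplication on blocks of a matrix. The theorem of
Launois and Lenagan supplies the $d(C)$ inequalities at the end.

Section~\ref{sec:cells} recalls the description of cells by permutations and
proves the lower bound. Section~\ref{sec:ladders} carries out the recursion for
certain subspaces that we call ladders. Section~\ref{sec:typical} shows that a
random cell has the combinatorial features needed to find ladders in it, and
computes its dimension in the square case. The tests are assembled in
Section~\ref{sec:recognition}.

\section{Cells, tests and permutations}\label{sec:cells}

Throughout, $n:=m+p$, and $[a,b]$, $(a,b]$ and so on denote intervals of
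integers, except in integrals. A \emph{Cauchon diagram} is an $m\times p$ array
of black and white boxes in which no black box has both a white box to its left
in its row and a white box above it in its column.

\begin{theorem}[{\cite[Theorem 4.4]{ll}}]\label{thm:ll}
Let $C$ be a Cauchon diagram. One can attach a minor to each box of $C$ so that
a real matrix lies in $S_C$ if and only if the minors of the white boxes are
positive and the minors of the black boxes are zero.
\end{theorem}

The lower bound is an instance of a standard sign-changing argument from real
algebraic geometry.

\begin{proposition}\label{prop:lower}
Every test for $S_C$ contains at least $d(C)$ minors that are positive on $S_C$.
In particular, $\mu(C)\ge d(C)$.
\end{proposition}

\begin{proof}
We use the Cauchon reduction $M\mapsto\widetilde M$ of \cite[Section 2]{ll}. It
is a bijection on real $m\times p$ matrices, because each step leaves the row
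and column of its pivot unchanged and so can be undone. Its pivots are entries
of $\widetilde M$. By \cite[Theorems 2.6 and 2.7]{ll}, $M\in S_C$ exactly when
$\widetilde M$ is positive on the white boxes and zero on the black ones.

Put $d=d(C)$. For $t\in(\R\setminus\{0\})^d$, let $M(t)$ be the matrix whose
reduction has the entries $t_i$ in the white boxes and zeros elsewhere. The
minors of $M(t)$ are Laurent polynomials in $t$, and those that vanish on $S_C$
are identically zero. Take $t_i=\pm R^{\omega_i}$, where the $\omega_i$ are
linearly independent over $\mathbb Q$ and $R$ is large. Each of the other minors
then has the sign of a single dominant monomial. If a test contains fewer than
$d$ of them, linear algebra over $\Z/2\Z$ gives a choice of signs, not all $+$,
that keeps all their dominant monomials positive. The resulting $M(t)$ passes
the test and is not in $S_C$.
\end{proof}

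Thus $\mu(C)=mp$ for the totally positive cell. The same holds for the cell
$\{0\}$, since a matrix with one nonzero entry has only one nonzero minor.

Given $M=(x_{ij})$, let $v_1,\dots,v_m$ be the standard basis of $\R^m$ and let
$v_{m+j}$ be the column vector $((-1)^{m-i}x_{m+1-i,j})_{i=1}^m$ for
$j\in[1,p]$. The maximal minors $\Delta_B$ of the matrix $(v_1,\dots,v_n)$,
other than $\Delta_{[1,m]}=1$, are exactly the minors of $M$
\cite[Section 3]{post}. We set $v_{j+n}=v_j$ for all $j\in\Z$ and read the sets
$B$ modulo $n$. Put
\[
\rk_M(s,t):=\dim\spn(v_s,\dots,v_t),
\]
which is $0$ if $s>t$.

Let $\F$ be the set of bijections $f\colon[1,n]\to[m+1,m+n]$ with
$a\le f(a)\le a+n$ for all $a$. Extend each of them to $\Z$ by
$f(a+n)=f(a)+n$. We use three facts about positroids. The first two are in
\cite{post,kls}. The third is Oh's theorem \cite{oh}; see also
\cite[Section 5]{arw}.

\begin{enumerate}
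\item[(P1)] The cells are in bijection with $\F$. If $S_C$ corresponds to $f$,
then $f$ has $mp-d(C)$ inversions on $[1,n]$.
\item[(P2)] For $M\in S_C$, the rank $\rk_M(s,t)$ equals
\[
r(s,t):=\#\{j\in[s,t]: f^{-1}(j)<s\}=\#\{a\in[s,t]: f(a)>t\}.
\]
\item[(P3)] Let $B$ be a set of $m$ residues modulo $n$, viewed as a periodic
subset of $\Z$. If $|B\cap[s,t]|\le r(s,t)$ whenever $s\le t<s+n$, then
$\Delta_B>0$ on $S_C$, and we call $B$ a \emph{basis}. Otherwise $\Delta_B=0$ on
$S_C$.
\end{enumerate}
By (P2), the greedy algorithm run forwards from $s$ or backwards from $t$ gives
the bases
\[
I_s:=\{j\ge s: f^{-1}(j)<s\}\subseteq[s,s+n),\qquad
I'_t:=\{a\le t: f(a)>t\}\subseteq(t-n,t].
\]

We draw $f$ on the board $G:=[1,n]\times[m+1,m+n]$.

\begin{definition}
A square $(a,j)\in G$ is a \emph{dot} if $f(a)=j$. It is an \emph{inversion} if
$f(a)>j$ and $f^{-1}(j)>a$. An inversion $(a,j)$ is \emph{$T$-flanked} if
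\[
f(a')<j\ \text{ for some } a'\in(a-T,a)\quad\text{and}\quad
f^{-1}(j')<a\ \text{ for some } j'\in(j-T,j).
\]
Let $b_T(f)$ be the number of inversions that are not $T$-flanked. An integer
$a$ is \emph{$K$-extreme} if $f(a)-a<K$ or $f(a)-a>n-K$. Let $\nu_K(f)$ be the
number of $K$-extreme $a\in[1,n]$.
\end{definition}

By (P1) there are $mp-d(C)$ inversions, and each of them satisfies $a<j<a+n$.

The next lemma supplies many bases. To \emph{shift a set to the right inside an
interval} $Y$ is to replace its intersection with $Y$ by a subset of $Y$ of the
same size that has no more elements in any initial segment of $Y$. Shifts to the
left are defined in the same way with final segments.

\begin{lemma}\label{lem:shift}
Let $X$ and $Y$ be intervals of $K$ integers.
\begin{enumerate}
\item If $Y\subseteq[x,x+n)$ and no element of $f^{-1}(Y)$ is $K$-extreme, then
every shift of $I_x$ to the right inside $Y$ is a basis.
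\item If $X\subseteq(y-n,y]$ and no element of $X$ is $K$-extreme, then every
shift of $I'_y$ to the left inside $X$ is a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements are exchanged by the reflection $a\mapsto-a$, so we prove the
first. Let $B$ be the shifted set. We check (P3) for an interval $[s,t]$ with
$s\le t<s+n$. If $s\notin Y+n\Z$, then $[s,t]$ meets each translate of $Y$ in an
initial segment, so $B$ inherits the inequality from $I_x$. We may therefore
assume $s\in Y$.

Suppose $t<x+n$, and let $j\in B\cap[s,t]$. If $j\in Y$ then
$f^{-1}(j)\le j-K<s$. If $j\notin Y$ then $j\in I_x$, so $f^{-1}(j)<x\le s$.
Hence $|B\cap[s,t]|\le r(s,t)$.

Suppose $t\ge x+n$. There are $m-r(s,t)$ integers $j>t$ with $f^{-1}(j)<s$, and
they lie in $(t,s+n)$. For such a $j$, put $j'=j-n$. Then $x<j'<s$ and
$f^{-1}(j')<s-n<x$, so $j'\in I_x$. Also $j'\notin Y$, since otherwise
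$j'-f^{-1}(j')>n-(s-j')>n-K$. Thus $j\in B$. So $B$ has at least $m-r(s,t)$
elements in $(t,s+n)$, and at most $r(s,t)$ in $[s,t]$.
\end{proof}

\section{Ladders}\label{sec:ladders}

For a subspace $U\subseteq\R^E$ and a set $J\subseteq E$, write $U_J$ for the
space of vectors of $U$ supported on $J$. Call $J$ \emph{transversal} to $U$ if
$\dim U_J=|J|-\operatorname{codim}U$. This holds whenever $J$ contains a set
$J_0$ with $|J_0|=\operatorname{codim}U$ and $U_{J_0}=0$.

\begin{definition}
A set $J\subseteq[1,2q]$ is \emph{sparse} if $|J\cap[1,2s]|\le s$ for all
$s\in[1,q]$. A \emph{ladder of length $q$} is a subspace $U\subseteq\R^{2q}$
such that
\begin{enumerate}
\item[(L1)] $\dim U_{[1,2s]}\ge s$ for all $s\in[1,q]$;
\item[(L2)] $U_J=0$ for every sparse set $J$.
\end{enumerate}
\end{definition}

The odd positions form a sparse set, so $U_{[1,2s]}$ projects isomorphically
onto its $s$ even coordinates. In particular, $\dim U_{[1,2s]}=s$ and
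$\dim U=q$. A sparse set with fewer than $q$ elements stays sparse when the
largest missing position is added. It is therefore enough to check (L2) for
sparse sets of size $q$.

A bilinear form on a product of two spaces of equal dimension is
\emph{singular} if its matrix has determinant zero.

\begin{definition}
A \emph{$q$-scheme} is a family of pairs $(J,J')$ of subsets of $[1,2q]$ with
the following properties.
\begin{enumerate}
\item In each pair, $|J|=|J'|>q$, and both $J$ and $J'$ contain a sparse set of
size $q$.
\item Let $U,V$ be any ladders of length $q$ and $W$ a bilinear form on
$U\times V$. If $W$ is singular on $U_J\times V_{J'}$ for every pair in the
family, then $W=0$.
\end{enumerate}
\end{definition}

Note that $U_J$ and $V_{J'}$ both have dimension $|J|-q$. Testing $W$ entry by
entry gives a $q$-scheme with $q^2$ pairs. We shall do much better, starting
from a fixed saving in one special situation.

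For $\ell\le h$, let $H\subset\R^{[0,h]}$ be the hyperplane of vectors with
coordinate sum zero, and put $H':=H_{[0,\ell]}$. For a two-element set
$A=\{a<a'\}\subseteq[0,h]$, put $e_A:=e_{a'}-e_a\in H$.

\begin{lemma}\label{lem:gadget}
Let $\gamma\ge1$, $\ell=2^\gamma$ and $h=(\gamma+1)\ell$. There is a set
$\Gamma$ of $h^2-\gamma$ pairs $(A,A')$ of two-element subsets of $[0,h]$ with
the following property. If a bilinear form $w$ on $H\times H$ satisfies
$w(e_A,e_{A'})=0$ for all $(A,A')\in\Gamma$ and is singular on $H'\times H'$,
then $w=0$.
\end{lemma}

\begin{proof}
Define matrices of Hurwitz--Radon type by
\[
D_1=(y_1),\qquad
D_{i+1}=\begin{pmatrix}D_i&y_{i+1}I\\ y_{i+1}I&-D_i^{\mathsf T}\end{pmatrix},
\qquad D(y)=D_\gamma\oplus(-D_\gamma).
\]
By induction, $D(y)^{\mathsf T}D(y)=(y_1^2+\dots+y_\gamma^2)I$. The matrix
$D(y)$ has size $\ell\times\ell$ and has $\gamma\ell$ nonzero entries. Each of
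them is $\pm y_i$ for some $i$, and each variable occurs with both signs. Assign
to each nonzero position $(a,b)$ its own index $c=c(a,b)\in(\ell,h]$.

Represent $w$ by the $h\times h$ matrix $w_{ab}=w(e_a-e_0,e_b-e_0)$. Each of the
equations
\[
w_{ab}=0,\qquad w_{ab}=w_{a'b},\qquad w_{ab}=w_{ab'},\qquad
w_{cc}-w_{cc'}-w_{c'c}+w_{c'c'}=0
\]
has the form $w(e_A,e_{A'})=0$. Impose the following ones.
\begin{itemize}
\item $w_{ab}=w_{cb}=w_{cc}$ for each nonzero position $(a,b)$ of $D(y)$, where
$c=c(a,b)$.
\item Every entry not mentioned in the first item is zero.
\item The four-term equation holds whenever $c$ and $c'$ are assigned to
positions carrying $y_i$ and $-y_i$ for the same $i$.
\end{itemize}
Given the second item, the third says that $w_{cc}=-w_{c'c'}$. So the solutions
form a space of dimension $\gamma$, parametrised by $y\in\R^\gamma$, and the top
left $\ell\times\ell$ block of a solution is $D(y)$. Let $\Gamma$ index
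$h^2-\gamma$ independent equations among those imposed. If a solution is
singular on $H'\times H'$, then $\det D(y)=0$, so $y=0$.
\end{proof}

The next lemma is the recursive step. A long ladder is cut into groups, each of
which looks like $H$ modulo the earlier groups. The conditions indexed by one
pair of $\Gamma$, taken over all groups at once, are then handled by a scheme
for shorter ladders.

\begin{lemma}\label{lem:step}
Let $\gamma,\ell,h$ be as in Lemma~\ref{lem:gadget}. If there is a $q$-scheme
with $c$ pairs, then there is an $hq$-scheme with at most $(h^2-\gamma)c+q^2$
pairs.
\end{lemma}

\begin{proof}
Cut $[1,2hq]$ into $q$ consecutive \emph{groups} of $2h$ positions. In group
$g$, mark the first position and all the even ones:
\[
\langle g,0\rangle:=2h(g-1)+1,\qquad
\langle g,a\rangle:=2h(g-1)+2a\quad(a\in[1,h]).
\]
Let $N$ be the set of unmarked positions, so $|N|=(h-1)q$. If position $2s$ lies
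in group $g$, then $|N\cap[1,2s]|=s-g$. This gives the following fact.
\begin{quote}
$(*)$ If a set $S$ of marked positions has at most $g$ elements in the first $g$
groups, for every $g$, then $N\cup S$ is sparse.
\end{quote}
Let $U$ be a ladder of length $hq$. Put $F_g:=U_{[1,2hg]}$, a space of dimension
$hg$, with $F_0=0$.

\smallskip\noindent\emph{The quotients $F_g/F_{g-1}$.}
Suppose that $u\in F_g$ vanishes at all the marked positions of group $g$ except
possibly $\langle g,a\rangle$. Subtracting an element of $F_{g-1}$, we can make
it vanish at the even positions of the earlier groups. The result is supported
on
$N\cup\{\langle1,0\rangle,\dots,\langle g-1,0\rangle,\langle g,a\rangle\}$, so
it is zero by $(*)$ and (L2). Hence $u\in F_{g-1}$.

It follows that reading off the marked coordinates of group $g$ defines a map
$\pi_g\colon F_g\to\R^{[0,h]}$ with kernel $F_{g-1}$, whose image is a
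hyperplane containing no coordinate vector. After multiplying the coordinates of
$\pi_g$ by nonzero constants, we may assume that its image is $H$.

\smallskip\noindent\emph{Shorter ladders.}
For a two-element set $A\subseteq[0,h]$, let
$E_A:=\{\langle g,a\rangle: g\in[1,q],\ a\in A\}$, identified with $[1,2q]$ in
increasing order. Put $U^A:=U_{N\cup E_A}$. Since $N$ is sparse, $U^A$ projects
injectively to $\R^{E_A}$, and we identify it with its image.

This image is a ladder of length $q$. Indeed, (L2) follows from $(*)$. For (L1),
the set $N\cup E_A$ has $(h+1)g$ elements in $[1,2hg]$, and $F_g$ has
codimension $hg$ in $\R^{[1,2hg]}$, so $\dim(U^A\cap F_g)\ge g$. Equality
therefore holds for all $g$, and some vector of $U^A\cap F_g$ lies outside
$F_{g-1}$. Its image under $\pi_g$ is a nonzero vector of $H$ supported on $A$.
Thus
\begin{equation}\label{eq:edge}
e_A\in\pi_g(U^A\cap F_g).
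\end{equation}

\smallskip\noindent\emph{The sets for the determinant.}
Let $J_g$ consist of all the odd positions together with
$\langle g,1\rangle,\dots,\langle g,\ell\rangle$. Then $\dim U_{J_g}=\ell$.
Since $J_g$ has $hg+\ell$ elements in $[1,2hg]$, the space $U_{J_g}\cap F_g$
already has dimension at least $\ell$, so $U_{J_g}\subseteq F_g$. A vector of
$U_{J_g}\cap F_{g-1}$ is supported on odd positions and hence is zero. So
$\pi_g$ maps $U_{J_g}$ isomorphically onto $H'$.

\smallskip\noindent\emph{The scheme.}
Take the $q^2$ pairs $(J_g,J_{g'})$. Also, for each $(A,A')\in\Gamma$ and each
pair $(J,J')$ of the given $q$-scheme, regard $J$ and $J'$ as subsets of $E_A$
and $E_{A'}$ and take the pair $(N\cup J,N\cup J')$. By $(*)$, all these pairs
satisfy the first condition in the definition of a scheme.

Let $V$ be a second ladder, with corresponding objects $F'_g$, $\pi'_g$ and
$V^A$. Suppose that $W$ is singular on $U_J\times V_{J'}$ for each of the new
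pairs. By the $q$-scheme, $W$ vanishes on $U^A\times V^{A'}$ for every
$(A,A')\in\Gamma$. We show by induction on $g+g'$ that $W$ vanishes on
$F_g\times F'_{g'}$. By induction it vanishes on $F_{g-1}\times F'_{g'}$ and on
$F_g\times F'_{g'-1}$, so it induces a form $w$ on $H\times H$ through $\pi_g$
and $\pi'_{g'}$. By \eqref{eq:edge}, $w(e_A,e_{A'})=0$ for $(A,A')\in\Gamma$.
The pair $(J_g,J_{g'})$ shows that $w$ is singular on $H'\times H'$.
Lemma~\ref{lem:gadget} gives $w=0$.
\end{proof}

\begin{proposition}\label{prop:scheme}
For every $\varepsilon>0$ there are an integer $q$ and a $q$-scheme with at most
$\varepsilon q^2$ pairs.
\end{proposition}

\begin{proof}
The single pair $(\{1,2\},\{1,2\})$ is a $1$-scheme. Applying
Lemma~\ref{lem:step} $L$ times gives an $h^L$-scheme with at most $c_Lh^{2L}$
pairs, where $c_0=1$ and $c_{L+1}=(1-\gamma/h^2)c_L+1/h^2$. Since
$c_L\to1/\gamma$, it suffices to take $\gamma>1/\varepsilon$ and then $L$ large.
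\end{proof}

\section{Typical cells}\label{sec:typical}

In this section $\lambda\ge1$ is fixed, $m,p\to\infty$ with
$1/\lambda\le p/m\le\lambda$, and $f$ is chosen uniformly from $\F$. Implied
constants may depend on $\lambda$.

The dots of $f$ lie in the band $\Omega:=\{(a,j)\in G: a\le j\le a+n\}$. Sort
them into four \emph{classes} according to whether $a\le m$ and whether
$j\le n$. Two of the corresponding parts of $\Omega$ are the full rectangles
\begin{equation}\label{eq:rect}
[1,m]\times[m+1,n]\qquad\text{and}\qquad[m+1,n]\times[n+1,n+m].
\end{equation}
These contain the same number $k=k(f)$ of dots. The other two parts are
staircases of sides $m$ and $p$, containing $m-k$ and $p-k$ dots. Rook
placements on staircases are counted by Stirling numbers of the second kind.
This gives the known formula (see \cite{sj}) for the number of $f$ with
$k(f)=k$:
\[
w_k=k!^2\St{m+1}{k+1}\St{p+1}{k+1}.
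\]

\begin{lemma}\label{lem:classes}
There is $\delta>0$, depending only on $\lambda$, such that with probability
tending to $1$ each of the four classes contains at least $\delta n$ dots. Also,
for fixed $K$, we have $\nu_K(f)/n\to0$ in probability.
\end{lemma}

\begin{proof}
The formula for $w_k$ is symmetric in $m$ and $p$, so assume $m\le p$. Then
\[
|\F|\ge w_m\ge m!^2(m+1)^{p-m}\ge(m/e)^n\ge(c_0n)^n,\qquad
c_0:=\frac1{e(1+\lambda)}.
\]
Since $w_k\le(k+1)^{n+2}$, the probability that $k<\delta n$ tends to $0$ for
any $\delta<c_0$.

Now let $m/2\le k\le m$ and $N\in\{m+1,p+1\}$. In a partition of an $N$-set into
$k+1$ blocks, at least half of the blocks have size at most $8\lambda$. Merging
two of these gives a partition into $k$ blocks. A given partition into $k$
blocks has at most $N-k$ blocks that are not singletons, so it arises in at most
$(N-k)2^{16\lambda}$ ways. Hence $(N-k)\St Nk\ge c_1n^2\St N{k+1}$ for some
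$c_1>0$, and
\[
\frac{w_{k-1}}{w_k}\ge\frac{c_1^2n^4}{k^2(m-k+1)(p-k+1)}\ge\frac{c_1^2n}{m-k+1}.
\]
If $\delta$ is small, this ratio is at least $2$ for $m-2\delta n\le k\le m$. So
$w_k\le2^{-\lfloor\delta n\rfloor}|\F|$ for each $k>m-\delta n$. This proves the
first assertion.

Finally, the number of $f$ with $\nu_K(f)\ge t$ is at most
$\binom nt(2K)^t(n-t)!=n!\,(2K)^t/t!$. For $t=\lceil\eta n\rceil$ with $\eta>0$
fixed, this is $o((c_0n)^n)$.
\end{proof}

The next lemma uses the switching method for random matchings.

\begin{lemma}\label{lem:switch}
Let $A\times A'$ be a nonempty rectangle contained in $\Omega$. The probability
that it contains no dot is at most $4n/(\delta|A||A'|)+o(1)$, uniformly in $A$
and $A'$.
\end{lemma}

\begin{proof}
Let $\F_0$ be the set of $f$ that have no dot in $A\times A'$ and at least
$\delta n$ dots in each class. Take $f\in\F_0$ and $(a,j)\in A\times A'$, and
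put $b=f^{-1}(j)$ and $i=f(a)$. Choose $c\notin\{a,b\}$ so that both $(b,f(c))$
and $(c,i)$ lie in the union of the rectangles \eqref{eq:rect}. This requirement
only prescribes the class of the dot $(c,f(c))$, so there are at least
$\delta n-2$ choices. Changing $f$ by
\[
a\mapsto j,\qquad b\mapsto f(c),\qquad c\mapsto i
\]
gives some $f'\in\F$ with at most three dots in $A\times A'$, one of which is
$(a,j)$. We can recover $f$ and $j$ from $f'$ and $(a,b,c)$. Therefore
$|\F_0|\,|A|\,|A'|\,(\delta n-2)\le3n^2|\F|$, and Lemma~\ref{lem:classes}
completes the proof.
\end{proof}

\begin{proposition}\label{prop:flanked}
For fixed $T\ge2$, the expected value of $b_T(f)$ is at most
$(O(T^{-1/2})+o(1))\,n^2$.
\end{proposition}

\begin{proof}
Put $z=\lceil n/\sqrt T\,\rceil$. All but $O(zn)$ squares $(a,j)$ of $\Omega$
satisfy $[a-z,a]\times[j-z,j]\subseteq\Omega$. If such a square is an inversion
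that is not $T$-flanked, then one of the rectangles $(a-T,a)\times[j-z,j)$ and
$[a-z,a)\times(j-T,j)$ contains no dot. For large $n$ both rectangles lie in
$\Omega$, and by Lemma~\ref{lem:switch} this event has probability at most
$O(T^{-1/2})+o(1)$.
\end{proof}

\begin{proposition}\label{prop:dim}
If $m=p$, then $d(C)/m^2\to\theta$ in probability.
\end{proposition}

\begin{proof}
Put $\rho=\log2$ and $\kappa=1/(2\rho)$. We first find the values of $k$ that
matter. Let $\sigma_j=j!\St{m+1}j$, so that $w_k=(\sigma_{k+1}/(k+1))^2$. The
number $\sigma_j$ is $(m+1)!$ times the coefficient of $z^{m+1}$ in
$(e^z-1)^j$. Summing over $j$ gives the function $1/(2-e^z)$, whose nearest
singularity is a simple pole at $\rho$. Hence
$\sum_j\sigma_j=m!\,\rho^{-m}e^{o(m)}$ and
\begin{equation}\label{eq:total}
|\F|=m^{2m}e^{-2m}\rho^{-2m}e^{o(m)}.
\end{equation}
Moreover, $\sigma_j\le(m+1)!\,(e^z-1)^jz^{-m-1}$ for every $z>0$. At $z=\rho$,
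the function $(j/m)\log(e^z-1)-\log z$ has value $-\log\rho$ and derivative
$2(j/m-\kappa)$. Moving $z$ slightly away from $\rho$ shows that, for each fixed
$\eta>0$, the sum of the $w_k$ with $|k/m-\kappa|\ge\eta$ is exponentially small
compared with $|\F|$. So all but $o(|\F|)$ of the sum $\sum w_k$ comes from a
range $k=(\kappa+o(1))m$.

Sj\"ostrand \cite[Section 3]{sj} computed the generating function of $\F$ by
inversions in terms of $q$-Stirling numbers. In view of (P1), and after writing
these numbers as complete homogeneous symmetric polynomials $h_i$, his formula
for $m=p$ reads
\[
\sum_Cq^{d(C)}=\sum_{k=0}^mP_k(q),\qquad
P_k(q):=q^k\bigl([1][2]\cdots[k]\bigr)^2\,h_{m-k}\bigl([1],\dots,[k+1]\bigr)^2,
\]
where $[i]=1+q+\dots+q^{i-1}$. Each $P_k$ has nonnegative coefficients, and
$P_k(1)=w_k$.

Fix a small real $t\ne0$ and put $q=e^{t/m}$. Then
$[i]=m\,\beta_t(i/m)(1+O(1/m))$, where $\beta_t(u)=(e^{tu}-1)/t$; we also set
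$\beta_0(u)=u$. For $k=(\kappa+o(1))m$ and $z=\rho/m$, the number $z[k+1]$ is
close to $1/2$, so
\[
h_{m-k}([1],\dots,[k+1])\le z^{k-m}\prod_{i=1}^{k+1}(1-z[i])^{-1}.
\]
Passing from Riemann sums to integrals and using \eqref{eq:total}, we obtain
\[
\frac{P_k(e^{t/m})}{|\F|}\le e^{m\Phi(t)+o(m)},\qquad
\Phi(t):=2+2\int_0^\kappa\log\frac{\rho\beta_t(u)}{1-\rho\beta_t(u)}\,du .
\]
Now
\[
\Phi(0)=2+\frac2\rho\int_0^{1/2}\log\frac s{1-s}\,ds=0,\qquad
\Phi'(0)=\int_0^\kappa\frac{u\,du}{1-\rho u}=\frac{\rho-1/2}{\rho^2}=\theta .
\]
By Markov's inequality, the probability that $d(C)\ge(\theta+\varepsilon)m^2$ is
at most $o(1)+\exp\bigl(m(\Phi(t)-t(\theta+\varepsilon))+o(m)\bigr)$ for small
$t>0$. This tends to $0$ if $t$ is small enough. The lower tail is treated in
the same way with $t<0$.
\end{proof}

\section{Recognition}\label{sec:recognition}

Fix a cell $S_C$ with permutation $f$. Say that a real matrix $M$ is
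\emph{correct at} $(s,t)$ if $\rk_M(s,t)=r(s,t)$. Our tests will contain the
inequalities
\begin{equation}\label{eq:neck}
\Delta_{I_s}(M)>0\qquad(s\in[1,n]).
\end{equation}
They imply that $\rk_M(s,t)\ge r(s,t)$ for all $s,t$. They also imply that, when
$M$ is correct at $(s,t)$, the vectors indexed by $I_s\cap[s,t]$ form a basis of
$\spn(v_s,\dots,v_t)$.

A \emph{tile} is a rectangle $X\times Y\subseteq G$ with $X=[x,x')$ and
$Y=(y,y']$. The matrix $M$ is \emph{ready} for the tile if it satisfies
\eqref{eq:neck}, is correct at $(x,t)$ for $t\in[y,y']$, and is correct at
$(s,y)$ for $s\in[x,x']$. A set of minors \emph{settles} the tile if every ready
matrix at which these minors have the same signs as on $S_C$ is correct
throughout $[x,x']\times[y,y']$.

The first lemma is the usual count of one equation per inversion; compare
\cite{fz2}.

\begin{lemma}\label{lem:naive}
Every tile is settled by one minor for each inversion that it contains.
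\end{lemma}

\begin{proof}
Taking the squares in lexicographic order, it is enough to treat a tile
$\{s\}\times\{t\}$. So $M$ is correct at $(s,t-1)$, $(s,t)$ and $(s+1,t-1)$, and
we need $\rk_M(s+1,t)\le r(s+1,t)$. We may assume $s<t$. If $f(s)\le t$, then
$r(s+1,t)=r(s,t)$. If $f^{-1}(t)\le s$, then $r(s+1,t)=r(s+1,t-1)+1$. In both
cases the inequality is automatic.

Otherwise $(s,t)$ is an inversion. Then $s\in I_s$, $t\notin I_s$, and
\[
r(s+1,t)=r(s+1,t-1)=r(s,t-1)-1.
\]
The vector $v_t$ is a combination of the vectors indexed by $I_s\cap[s,t-1]$,
and those other than $v_s$ form a basis of $\spn(v_{s+1},\dots,v_{t-1})$. So $M$
is correct at $(s+1,t)$ if and only if the coefficient of $v_s$ is zero. This
happens if and only if $\Delta_{(I_s\setminus\{s\})\cup\{t\}}(M)=0$.
\end{proof}

Call a $K\times K$ tile \emph{regular} if it contains no dot, all its squares
satisfy $a<j<a+n$, and no element of $X\cup f^{-1}(Y)$ is $K$-extreme. In a
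regular tile the flanked inversions cost almost nothing.

\begin{proposition}\label{prop:tile}
Given $\varepsilon>0$ and $T\ge1$, there is $K=K(\varepsilon,T)$ such that every
regular $K\times K$ tile is settled by at most $\varepsilon K^2+b$ minors, where
$b$ is the number of inversions in the tile that are not $T$-flanked.
\end{proposition}

\begin{proof}
Regularity gives $x'\le y+1$ and $y'<x+n$. Put
\[
Y^+:=\{j\in Y: f^{-1}(j)<x\}=Y\cap I_x,\qquad X^+:=\{a\in X: f(a)\le y\},
\]
and let $Y^-:=Y\setminus Y^+$ and $X^-:=X\setminus X^+=X\cap I'_y$. As the tile
has no dot, its inversions are the squares of $X^-\times Y^-$. Let $M$ be ready
for the tile.

\smallskip\noindent\emph{Step 1: a bilinear form.}
Let $L_0:=\spn(v_{x'},\dots,v_y)$ and $L_1:=\spn(v_x,\dots,v_y)$, and put
\[
\cU:=\Bigl\{u\in\R^Y:\ \sum_{j\in Y}u_jv_j\in L_1\Bigr\},\qquad
\cV:=\{\varphi\in L_1^*:\ \varphi(L_0)=0\}.
\]
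We regard $\cV$ as a subspace of $\R^X$ through
$\varphi\mapsto(\varphi(v_a))_{a\in X}$. Define
$W(u,\varphi):=\varphi(\sum_ju_jv_j)$. Since $M$ is ready, (P2) gives
\[
\dim\cU_{(y,t]}=|Y^-\cap(y,t]|,\qquad\dim\cV_{[x,s)}=|X^-\cap[x,s)|
\]
for $t\in[y,y']$ and $s\in[x,x']$. So $\cU$ has a basis $(u^j)_{j\in Y^-}$ in
which $u^j$ is supported on $Y^+\cup\{j\}$ and has its last nonzero coordinate
at $j$. In particular, $\cU$ has codimension $|Y^+|$ and $\cU_{Y^+}=0$. In the
same way, $\cV$ has such a basis $(\varphi^a)_{a\in X^-}$, has codimension
$|X^+|$, and satisfies $\cV_{X^+}=0$.

We claim that $M$ is correct throughout $[x,x']\times[y,y']$ if and only if
$W=0$. For $(s,t)$ in this range,
\begin{equation}\label{eq:diff}
\rk_M(s,t)-\rk_M(s,y)=t-y-\dim\Bigl\{u\in\R^{(y,t]}:\ \sum_ju_jv_j\in
\spn(v_s,\dots,v_y)\Bigr\}.
\end{equation}
Also $r(s,t)-r(s,y)$ does not depend on $s$, because the tile has no dot. Now
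$W=0$ means that $\sum u_jv_j\in L_0$ for every $u\in\cU$. In that case the
right side of \eqref{eq:diff} does not depend on $s$, and correctness at $(x,t)$
gives correctness at $(s,t)$. Conversely, if $M$ is correct at $(x',y')$, then
the nested spaces in \eqref{eq:diff} for $(x',y')$ and $(x,y')$ have the same
dimension. They are therefore equal, and $W=0$.

\smallskip\noindent\emph{Step 2: minors as determinants of $W$.}
Let $J\subseteq Y$ and $J'\subseteq X$ be transversal to $\cU$ and $\cV$
respectively, with $|J|-|Y^+|=|J'|-|X^+|=e\ge1$. Put
\[
B(J,J'):=(X\setminus J')\,\cup\,(I_{x'}\cap[x',y])\,\cup\,J\,\cup\,
(I_x\cap(y',x+n)).
\]
Since $r(x,y')=r(x',y)+|X^-|+|Y^+|$, this is a set of $m$ elements of $[x,x+n)$.
We claim that
\begin{equation}\label{eq:minor}
\Delta_{B(J,J')}(M)=0\iff W\text{ is singular on }\cU_J\times\cV_{J'}.
\end{equation}
The vectors indexed by the first two parts of $B(J,J')$ span a subspace
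$L\subseteq L_1$ whose annihilator in $L_1^*$ is $\cV_{J'}$. So
$\dim L=r(x,y)-e$, which is the number of these vectors, and they are
independent. The vectors indexed by the last part are independent modulo
$\spn(v_x,\dots,v_{y'})$, by \eqref{eq:neck} and correctness at $(x,y')$. Hence
the minor vanishes exactly when some nonzero $u\in\R^J$ has $\sum u_jv_j\in L$.
This says that $u\in\cU_J$ and $W(u,\cV_{J'})=0$, which proves
\eqref{eq:minor}.

\smallskip\noindent\emph{Step 3: finding ladders.}
By Proposition~\ref{prop:scheme}, fix a $q$-scheme with at most
$\varepsilon q^2/2$ pairs. Call $j\in Y^-$ \emph{good} if $(j-T,j)$ meets $Y^+$.
Sort the good elements by their residue modulo $T$. Cut each residue class into
\emph{strings} $j_1<\dots<j_q$, leaving fewer than $q$ elements of the class
unused. For a given string, choose $z_i\in Y^+\cap(j_i-T,j_i)$. Then
\[
z_1<j_1<z_2<j_2<\dots<z_q<j_q,
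\]
and we identify these positions with $[1,2q]$. For $S\subseteq[1,2q]$, put
$\widehat S:=(Y^+\setminus\{z_1,\dots,z_q\})\cup S$.

If $S$ is sparse of size $q$, then its $i$th element is at least $z_i$. So
$(I_x\setminus Y)\cup\widehat S$ is a shift of $I_x$ to the right inside $Y$,
and it is a basis by Lemma~\ref{lem:shift}. We put its minor in our set, for
every such $S$. If this minor is positive at $M$, then the vectors indexed by
$\widehat S$ are independent modulo $L_1$, that is, $\cU_{\widehat S}=0$.

Suppose that all these minors are positive. The space
$U:=\spn(u^{j_1},\dots,u^{j_q})=\cU_{Y^+\cup\{j_1,\dots,j_q\}}$ projects
injectively to the $2q$ chosen coordinates, and its image is a ladder. Indeed,
the vectors $u^{j_1},\dots,u^{j_s}$ give (L1), and we have just checked (L2). If
$S\subseteq[1,2q]$ contains a sparse set of size $q$, then $\widehat S$ is
transversal to $\cU$, and $U_S$ is identified with $\cU_{\widehat S}$.

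Define good elements, strings and sets $\widehat S$ in $X$ by the same rules,
with $X^\pm$ in place of $Y^\pm$. If $S$ is sparse of size $q$, then
$(I'_y\setminus X)\cup(X\setminus\widehat S)$ is a shift of $I'_y$ to the left
inside $X$, and hence a basis. We put its minor in our set as well. If this
minor is positive, then the vectors indexed by
$(X\setminus\widehat S)\cup(I'_y\cap[x',y])$ are independent. There are $r(x,y)$
of them, so they span $L_1$, and $\cV_{\widehat S}=0$. Thus each string in $X$
gives a ladder $V\subseteq\cV$, with the same properties as above.

\smallskip\noindent\emph{Step 4: the equations.}
For each string in $Y$, each string in $X$ and each pair $(S,S')$ of the scheme,
add the minor indexed by $B(\widehat S,\widehat{S'})$. For each
$(a,j)\in X^-\times Y^-$ such that $a$ or $j$ lies in no string, add the minor
indexed by $B(Y^+\cup\{j\},X^+\cup\{a\})$.

A matrix of $S_C$ is ready, makes the minors of Step 3 positive, and has $W=0$.
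So the minors just added vanish on $S_C$, by \eqref{eq:minor}. Conversely, let
$M$ be ready, with the minors of Step 3 positive and those just added zero. By
\eqref{eq:minor} and the scheme, $W$ vanishes on $U\times V$ for every pair of
strings. By \eqref{eq:minor} again, it vanishes on all the remaining pairs
$(u^j,\varphi^a)$. Hence $W=0$, and the tile is settled by Step 1.

It remains to count. There are at most $K/q$ strings on each side. Step 3
therefore uses at most $2\cdot4^qK/q$ minors, and the scheme contributes at most
$\varepsilon K^2/2$. If an inversion $(a,j)$ of the tile is $T$-flanked, with
$a\ge x+T$ and $j>y+T$, then both $a$ and $j$ are good, because the tile has no
dot. At most $T(q-1)$ good elements on each side lie in no string. So the
remaining minors of Step 4 number at most $b+2TqK$. Any $K$ with
$2\cdot4^q/q+2Tq\le\varepsilon K/2$ will do.
\end{proof}

We can now bound $\mu(C)$ for an arbitrary cell.

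\begin{theorem}\label{thm:all}
Let $\varepsilon>0$, $T\ge1$ and $K=K(\varepsilon,T)$. For all $m,p$ and every
$m\times p$ Cauchon diagram $C$, with permutation $f$,
\[
\mu(C)\le d(C)+b_T(f)+\varepsilon n^2+12K^2n\,(1+\nu_K(f)).
\]
\end{theorem}

\begin{proof}
Cut $G$ into $K\times K$ tiles starting from the corner $(1,m+1)$, with smaller
tiles along the two far sides. Settle the regular tiles by
Proposition~\ref{prop:tile} and all the others by Lemma~\ref{lem:naive}. Add the
minors in \eqref{eq:neck} and the $d(C)$ minors of the white boxes in
Theorem~\ref{thm:ll}.

Let $M$ be a real matrix at which all these minors have the same signs as on
$S_C$. Since $v_1,\dots,v_m$ is the standard basis, every matrix is correct at
$(1,t)$ for all $t$, and at $(s,t)$ whenever $s\in[1,n]$ and $t\le m$ or
$t\ge m+n$. Taking the tiles in lexicographic order, we find that $M$ is ready
for each in turn. So $M$ is correct everywhere. If $B$ is not a basis, then by
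(P3) some interval $[s,t]$ contains more than $\rk_M(s,t)$ elements of $B$, and
so $\Delta_B(M)=0$. In particular, the minors of the black boxes in
Theorem~\ref{thm:ll} vanish at $M$. That theorem now gives $M\in S_C$, so our
set is a test.

The regular tiles use at most $\varepsilon n^2+b_T(f)$ minors. Among the other
tiles, the incomplete ones cover at most $2Kn$ squares, those containing a dot
at most $K^2n$, and those spoilt by a $K$-extreme element at most
$2Kn\,\nu_K(f)$. Any further tile that contains an inversion has squares both
inside and outside the region $a<j<a+n$. All its squares then have $|j-a|<2K$ or
$|j-a-n|<2K$, so such tiles cover at most $8Kn$ squares. Adding the $n$ minors
in \eqref{eq:neck} gives the stated bound.
\end{proof}

Combining this with the results of Section~\ref{sec:typical} yields the main
theorem.

\begin{theorem}\label{thm:main}
Fix $\lambda\ge1$ and let $m,p\to\infty$ with $1/\lambda\le p/m\le\lambda$.
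There is $c>0$, depending only on $\lambda$, such that for every $\varepsilon>0$
the following statements hold for a proportion $1-o(1)$ of the $m\times p$ tnn
cells $S_C$.
\begin{enumerate}
\item $d(C)\le\mu(C)\le d(C)+\varepsilon\,mp$.
\item $\mu(C)\le(1-c)\,mp$.
\item If $m=p$, then $|\mu(C)-\theta m^2|\le\varepsilon m^2$, where
$\theta=(2\log2-1)/(2(\log2)^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. Let $\eta>0$. By
Proposition~\ref{prop:flanked} and Markov's inequality, we can fix $T$ so that
$b_T(f)\le\eta n^2$ with probability at least $1-\eta-o(1)$. Put $K=K(\eta,T)$.
By Lemma~\ref{lem:classes}, $12K^2n(1+\nu_K(f))\le\eta n^2$ with probability
$1-o(1)$. Theorem~\ref{thm:all} then gives $\mu(C)\le d(C)+3\eta n^2$ with
probability at least $1-\eta-o(1)$. Since $\eta$ is arbitrary and $n^2=O(mp)$,
the first statement follows.

Each of the $m-k$ dots with $a\le m$ and $f(a)>n$ is inverted with each of the
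$p-k$ dots with $a>m$ and $f(a)\le n$. By (P1) and Lemma~\ref{lem:classes},
almost all cells therefore have $d(C)\le mp-\delta^2n^2\le(1-4\delta^2)mp$. So
the second statement follows from the first, with $c=\delta^2$. The third
follows from the first and Proposition~\ref{prop:dim}.
\end{proof}

For particular cells the saving is larger than any constant factor.

\begin{example}
Fix $T\ge2$ and let $m=p=(T+1)c$ for a large integer $c$. Let
$g_1<\dots<g_{m-2c}$ be the elements of $(c,m]$ that are not congruent to $c$
modulo $T$, so that $c\le g_s-s\le2c$. Define $f\in\F$ by
\[
\begin{aligned}
f(i)&=m+c+iT,&\quad f(c+iT)&=m+i&&(1\le i\le c),\\
f(g_s)&=n+s,&\quad f(m+s)&=m+g_s&&(1\le s\le m-2c),
\end{aligned}
\]
and $f(a)=a+m$ for $a\in(n-2c,n]$. Then $c\le f(a)-a\le n-c$ for all $a$, so
$\nu_K(f)=0$ once $c\ge K$.

Every square $(g_s,m+g_t)$ is an inversion. If $g_s,g_t>c+T$, it is $T$-flanked,
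by elements of the forms $a'=c+iT$ and $j'=m+c+i'T$. This gives
$(T-1)^2(c-1)^2$ flanked inversions, so
\[
d(C)+b_T(f)\le m^2-(T-1)^2(c-1)^2 .
\]
Theorem~\ref{thm:all} yields $\mu(C)\le(4/T+o(1))m^2$ as $c\to\infty$. Letting
$T$ grow slowly, we obtain cells with $\mu(C)=o(mp)$.
\end{example}

We end with a saving that can be checked by hand.

\begin{example}\label{ex:small}
The $5\times4$ matrices of rank one with positive entries form a cell of
dimension $8$. Write $[I|J]$ for the minor with rows $I$ and columns $J$.
Require the eight entries in the first row and first column to be positive, and
the ten minors
\[
[13|13],\ [14|12],\ [13|14],\ [15|14],\ [12|24],\ [24|14],\ [14|34],\
[25|13],\ [15|23],\ [35|12]
\]
to vanish. After positive rescaling of its rows and columns, a matrix satisfying
these conditions has the form
\[
\begin{pmatrix}
1&1&1&1\\ 1&x&y&x\\ 1&y&1&1\\ 1&1&x&x\\ 1&y&y&1
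\end{pmatrix}.
\]
For this matrix,
\[
[234|123]=-\tfrac12\bigl((x-y)^2+(x-1)^2+(y-1)^2\bigr).
\]
The single further equation $[234|123]=0$ forces $x=y=1$. So this cell has a
test with $19$ minors, while $mp=20$.
\end{example}

\end{document}
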